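# Exact scaling theory of a normal–superconductor microbridge in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average conductance of a disordered wire ending on a superconductor is obtained in closed form for broken time-reversal symmetry. The result holds for any number of modes $N$, any interface, and any length $L$, from the ballistic to the localized regime. The ideal-fluid equation of the metallic limit acquires a viscosity $1/N$ and can be linearized. The resistance minimum known from zero field *survives* the field if and only if the interface transmittance satisfies $\Gamma<2/(1+\sqrt{N+2})$. It is then unique. If spin-rotation symmetry is broken as well there is no minimum, with or without a Majorana mode.

PACS numbers: 74.45.+c, 72.15.Rn, 73.23.-b, 74.50.+r

Disorder can improve the conduction through a tunnel junction between a normal metal (N) and a superconductor (S). Beenakker, Rejaei, and Melsen [1] explained this by mapping the scaling of the transmission eigenvalues onto Euler's equation. For a wire with mean free path $l$ and a barrier of transmittance $\Gamma$, they found that $R_{\rm NS}=1/\langle G_{\rm NS}\rangle$ is smallest at a length $L\simeq l/\Gamma$. Their theory requires the metallic limit $N\gg L/l$. It also requires zero magnetic field, since otherwise the transmission eigenvalues do not determine the conductance. In a field they expected the series law

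$$R_{\rm NS}=\frac{h}{2Ne^2}\left(s+\frac{(2-\Gamma)^2}{2\Gamma^2}\right),\qquad s=L/l, \tag{1}$$

written here for general $\Gamma$, which has no minimum. Here we solve the problem in a field without any restriction on $N$, $L$, or the interface. Eq. (1) turns out to fail qualitatively for a high barrier. With spin degeneracy, the resistance has exactly one minimum if

$$\Gamma<\frac{2}{1+\sqrt{N+2}}, \tag{2}$$

and it increases monotonically otherwise. For $\Gamma\to0$ the minimum lies at $L\simeq Nl\ln(1/\Gamma)$, and its value is linear in $1/\Gamma$ up to a logarithmic factor.

The zero-field effect, known as reflectionless tunneling, goes back to Van Wees et al. [2]. It was also derived with Green's functions [3] and seen in simulations [4]. In a magnetic field, Brouwer and Beenakker [5] obtained the weak-localization correction and the conductance fluctuations by an expansion in $1/N$. Results at finite $N$ exist for a chaotic dot [6] and for a scatterer with equal transmission eigenvalues [7], neither of which has a length to scale. For a wire in a field, localization has been included in the local density of states [8]. We know of no earlier calculation of its electrical conductance beyond perturbation theory.

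The calculation takes two ingredients from the literature. One is the scattering formula for the conductance at zero temperature and voltage [9]. The junction has a unitary $2N\times2N$ reflection matrix $S$, with normal block $a$ and Andreev block $b$:

$$S=\begin{pmatrix}a&-\sigma b^*\\ b&a^*\end{pmatrix},\qquad G_{\rm NS}=G_0\,{\rm Tr}\,X,\qquad X=b^\dagger b. \tag{3}$$

With spin degeneracy (class C of Ref. [10]) one has $\sigma=1$ and $G_0=4e^2/h$. Without spin-rotation symmetry (class D) one has $\sigma=-1$ and $G_0=2e^2/h$, and $N$ includes spin.

The eigenvalues $A_n\in[0,1]$ of $X$ are the Andreev reflection eigenvalues. Their values $\alpha_n$ at $L=0$ describe the interface. These are arbitrary, except that we assume they are not all zero. A barrier on a conventional superconductor has $\alpha_n=\Gamma_n^2/(2-\Gamma_n)^2$, and we write $\alpha_n=\alpha$ if all $\Gamma_n=\Gamma$. Unitarity of $S$ gives

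$$a^\dagger a=1-X,\quad aa^\dagger=1-b^*b^T,\quad a^Tb=\sigma b^Ta,\quad a^*b^T=\sigma ba^\dagger. \tag{4}$$

The first two relations imply, for any function $f$,

$$a^\dagger b^*f(X)^Tb^T=Xf(X)\,a^\dagger. \tag{5}$$

The other ingredient is the isotropic model of a wire [11], on which Ref. [1] is also based. We lengthen the wire by adding a slice at its normal end. Let $\epsilon$ be the electron reflection matrix of the slice and $E={\rm diag}(\epsilon,\epsilon^*)$. Then

$$S\to E+(1-EE^\dagger)^{1/2}S\,(1+E^\dagger S)^{-1}(1-E^\dagger E)^{1/2}. \tag{6}$$

A general slice differs from this one by unitary rotations of the modes at the normal end. These change neither the $A_n$ nor, by isotropy, the statistics of the next slice. For broken time-reversal symmetry,

$$\langle\epsilon_{ij}\rangle=\langle\epsilon_{ij}\epsilon_{km}\rangle=0,\qquad\langle\epsilon_{ij}\epsilon^*_{km}\rangle=\delta_{ik}\delta_{jm}\,\delta\tau,\qquad\tau\equiv L/Nl. \tag{7}$$

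In the limit $\delta\tau\to0$ the matrix $S$ diffuses on a compact group. Any smooth function of $S$ obeys $\partial_\tau\langle F\rangle=\langle{\cal L}F\rangle$, where ${\cal L}F\,\delta\tau$ is its mean increment to second order in $\epsilon$.

All results below are exact within this model. They presuppose phase coherence along the whole wire, and a field that fully breaks time-reversal symmetry in the wire while leaving the superconductor gapped. The crossover at weak fields is not treated.

We first show that the eigenvectors drop out if one follows the $A_n$ rather than the transmission eigenvalues. The averages needed are $\langle\epsilon C\epsilon^\dagger\rangle=\delta\tau\,{\rm Tr}\,C$ and $\langle\epsilon C\epsilon^*\rangle=\delta\tau\,C^T$. They also hold with $\epsilon$ replaced by $\epsilon^T$, $\epsilon^*$, or $\epsilon^\dagger$. Expansion of Eq. (6) gives

$$\delta S=E-SE^\dagger S-\tfrac12(EE^\dagger S+SE^\dagger E)+SE^\dagger SE^\dagger S .$$

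With the second-order terms averaged, its lower left block is

$$\delta b=-b\epsilon^\dagger a-a^*\epsilon^Tb+(-Nb-\sigma bX+a^*b^Ta)\,\delta\tau. \tag{8}$$

Here $a^*b^Ta=\sigma b(1-X)$ by Eq. (4). Since $\langle\delta b^\dagger\delta b\rangle=[(1-X){\rm Tr}\,X+X\,{\rm Tr}(1-X)]\,\delta\tau$, we obtain

$$\delta X=-W-W^\dagger+\big[(1-2X){\rm Tr}\,X-NX+2\sigma X(1-2X)\big]\delta\tau, \tag{9}$$

where $W=a^\dagger\epsilon X+b^\dagger a^*\epsilon^Tb$.

Let $f$ and $k$ be real functions of $X$. Transposing the second term of ${\rm Tr}\,fW$ and using Eq. (5) gives ${\rm Tr}\,fW=2\,{\rm Tr}(\epsilon Xfa^\dagger)$. Hence

$$\langle{\rm Tr}(f\delta X)\,{\rm Tr}(k\delta X)\rangle=8\,{\rm Tr}[X^2(1-X)fk]\,\delta\tau. \tag{10}$$

Next consider $\langle{\rm Tr}\,fWkW^\dagger\rangle$. Its two direct terms factorize into products of traces, with $b^\dagger a^*a^Tb=X(1-X)$. Its two cross terms are $\delta\tau\,{\rm Tr}[fa^\dagger b^*(Xk)^Ta^Tb]$ and the complex conjugate, which Eqs. (4) and (5) reduce to single traces. The result is

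$$\begin{aligned}\langle{\rm Tr}(f\delta Xk\delta X)\rangle/\delta\tau={}&{\rm Tr}[(1-X)f]\,{\rm Tr}[X^2k]+{\rm Tr}[X(1-X)f]\,{\rm Tr}[Xk]\\&+2\sigma\,{\rm Tr}[X^2(1-X)fk]+(f\leftrightarrow k),\end{aligned} \tag{11}$$

where the exchange applies to all three terms. Only the spectrum of $X$ appears.

For $\sigma=1$, second-order perturbation theory with Eqs. (9)–(11) gives $\langle\delta A_n\delta A_m\rangle=8A_n^2(1-A_n)\delta_{nm}\delta\tau$ and

$${\cal L}A_n=2A_n-6A_n^2+4A_n(1-A_n)\sum_{m\ne n}\frac{A_m}{A_n-A_m}.$$

In the variables $A_n=1/\cosh^2y_n$, this is a closed scaling equation for the joint distribution:

$$\frac{\partial P}{\partial\tau}=\sum_n\frac{\partial}{\partial y_n}J\frac{\partial}{\partial y_n}\frac PJ,\qquad J=\prod_n\sinh y_n\prod_{n<m}|\cosh^2y_n-\cosh^2y_m|. \tag{12}$$

The level repulsion is linear, so the free-fermion solution of a normal wire in a field [12] does not apply.

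Instead we look for a determinant whose average obeys a closed equation. This idea was used in Ref. [13] to connect the scaling theory of normal wires with the $\sigma$ model. In the present problem one auxiliary variable suffices, at any $N$. For $z>0$ define

$$Z(z)={\rm Det}(1+wX)^{-\sigma/2}=e^{-\sigma\Phi/2},\qquad w=z^2-1, \tag{13}$$

with $\Phi={\rm Tr}\ln(1+wX)$. Now take $f=(1+wX)^{-1}$, and abbreviate

$$p_j={\rm Tr}(Xf)^j,\qquad q=w\,{\rm Tr}\,X^2f,\qquad\mu=w^2\,{\rm Tr}\,X^2(1-X)f^2 .$$

The identity $f+wXf=1$ gives

$${\rm Tr}\,f=N-wp_1,\qquad{\rm Tr}\,X=p_1+q,\qquad\mu+q=wz^2p_2 .$$

The increment of $\Phi$ is $w\,{\rm Tr}\,f\delta X-\frac12w^2\,{\rm Tr}(f\delta X)^2$. By Eqs. (9) and (11), its two parts have averages

$$\begin{aligned}w\langle{\rm Tr}\,f\delta X\rangle/\delta\tau&=w(p_1+q)[N-(2+w)p_1]-Nwp_1+2\sigma(wp_1-2q),\\ \tfrac12w^2\langle{\rm Tr}(f\delta X)^2\rangle/\delta\tau&=wq[N-(1+w)p_1]+wp_1(wp_1-q)+2\sigma\mu.\end{aligned}$$

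In the difference $N$ cancels:

$${\cal L}\Phi=-2wz^2p_1^2+2\sigma(wp_1-2q-\mu).$$

Eq. (10) gives $\langle\delta\Phi^2\rangle=8\mu\,\delta\tau$, and therefore

$${\cal L}Z=\big(-\tfrac12\sigma{\cal L}\Phi+\mu\big)Z=w\,(\sigma z^2p_1^2+2z^2p_2-p_1)\,Z. \tag{14}$$

On the other hand, $\partial_zZ=-\sigma zp_1Z$ and $\partial_zp_1=-2zp_2$, so that

$$\sigma\,\partial_z^2Z=(\sigma z^2p_1^2+2z^2p_2-p_1)\,Z. \tag{15}$$

Comparing Eqs. (14) and (15), we arrive at the central result,

$$\frac{\partial}{\partial\tau}\langle Z\rangle=\sigma\,(z^2-1)\frac{\partial^2}{\partial z^2}\langle Z\rangle. \tag{16}$$

This equation is *linear*. Apart from the scale of $\tau$, the number of modes enters only through the initial condition

$$Z_0(z)=\prod_n[1+(z^2-1)\alpha_n]^{-\sigma/2}.$$

To see the relation with Ref. [1], put $z=\cosh\theta$ and $U=-(2\sigma/N)\,\partial_\theta\ln\langle Z\rangle$. Eq. (16) becomes

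$$\frac{\partial U}{\partial s}+U\frac{\partial U}{\partial\theta}=\frac{\sigma}{N}\,\frac{\partial}{\partial\theta}\left(\frac{\partial U}{\partial\theta}-U\coth\theta\right). \tag{17}$$

The left-hand side is that of Euler's equation in Ref. [1]. All quantum corrections, including strong localization, are contained in one viscous term. (Burgers equations with viscosity of order $1/N$ are known for characteristic polynomials in other matrix diffusions [14].)

The conductance $g=\langle G_{\rm NS}\rangle/G_0$ follows from $\Psi=-\sigma\partial_z\langle Z\rangle=\langle zp_1Z\rangle$. Differentiation of Eq. (16) yields

$$\frac{\partial\Psi}{\partial\tau}=\sigma\frac{\partial}{\partial z}(z^2-1)\frac{\partial\Psi}{\partial z},\qquad g(\tau)=\Psi(1,\tau). \tag{18}$$

We take $\sigma=1$ first and return to $\sigma=-1$ at the end. For $z\ge1$, Eq. (18) is the radial heat equation on the hyperbolic plane. The function $\Psi$ is smooth at $z=1$. It is bounded by $N/z$, because $Z\le1$ and $p_j\le Nz^{-2j}$. A bounded solution of the heat equation on a hyperbolic space is determined by its initial value, through the heat kernel [15]. With the known kernel of the plane [16],

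$$K(\cosh\theta,\tau)=\frac{e^{-\tau/4}}{\sqrt{8\pi\tau^3}}\int_\theta^\infty\frac{u\,e^{-u^2/4\tau}\,du}{\sqrt{\cosh u-\cosh\theta}}, \tag{19}$$

we conclude that

$$\langle G_{\rm NS}\rangle=\frac{4e^2}{h}\int_1^\infty dz\,K(z,L/Nl)\,\Psi_0(z),\qquad\Psi_0=-\frac{dZ_0}{dz}. \tag{20}$$

Eq. (20) holds for *every* $N$, $L$, and set of $\alpha_n$. For a mode-independent barrier,

$$\Psi_0(z)=N\alpha z\,[1+\alpha(z^2-1)]^{-1-N/2}. \tag{21}$$

Three limits connect this formula with known results.

(i) Let $N\to\infty$ at fixed $s$ and $\Gamma$, with $z=1+x/N$. Then $K\,dz\to e^{-x/2s}dx/2s$ and $\Psi_0/N\to\alpha e^{-\alpha x}$. Thus $g/N\to\alpha/(1+2\alpha s)$, which is the series law (1).

(ii) Let $N\to\infty$ at fixed $\tau$ and $\Gamma$. Then $\Psi_0$ concentrates at $z=1$ with unit weight, and $g\to K(1,\tau)=1/2\tau-1/6+O(\tau)$. The constant is the weak-localization correction $-\frac23e^2/h$ of Ref. [5]. This limit has a counterpart in another problem. Eq. (12) also describes heat conduction along a class D wire with one protected mode, whose thick-wire limit was solved in Ref. [17].

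(iii) For $\tau\to\infty$, monotone convergence in Eq. (19) gives $g\propto\tau^{-3/2}e^{-\tau/4}$. This is the decay law of a localized normal wire in a field.

We now prove the criterion for a resistance minimum. By Eq. (18), $dg/d\tau=2V(1,\tau)$ with $V=\partial_z\Psi$. The initial value of $V$ follows from Eq. (15):

$$V_0(z)=-z^{-2}Z_0H,\qquad H=M_1^2+2M_2-M_1, \tag{22}$$

where $M_j=\sum_nm_n^j$ and $m_n=z^2\alpha_n/(1-\alpha_n+z^2\alpha_n)$.

The first step is to show that $H$ can cross zero only upwards. At a zero of $H$ we have $2M_2=M_1(1-M_1)$. This implies $M_1<1$ and $M_2\le\frac18$, and hence $M_3\le M_2^{3/2}\le M_2/\sqrt8$. Using $dm_n/d\ln z^2=m_n(1-m_n)$ and $M_1^2\ge M_2$, we find at such a zero

$$\frac{dH}{d\ln z^2}=M_1^2+3M_2-2M_1M_2-4M_3\ge(2-\sqrt2)M_2>0. \tag{23}$$

Moreover, $H>0$ at large $z$. There are thus two cases. If $H(1)\ge0$, then $V_0<0$ for all $z>1$. If $H(1)<0$, then $V_0$ is positive below some $z_*$ and negative above it.

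The second step carries this sign pattern over to the dependence on $\tau$. The function $V$ is bounded, by Eq. (15), and satisfies

$$\partial_\tau V=(z^2-1)\partial_z^2V+4z\,\partial_zV+2V .$$

The differential operator is the radial Laplacian of four-dimensional hyperbolic space. Therefore [15]

$$V(z,\tau)=e^{2\tau}\int_1^\infty dz'\,\Pi_\tau(z,z')V_0(z'), \tag{24}$$

where $\Pi_\tau$, positive for $z'>1$, is the transition density of radial Brownian motion in that space. In the first case it follows at once that $dg/d\tau<0$ for all $\tau>0$.

In the second case we use the theorem of Karlin and McGregor [18]. It states that the transition density of a one-dimensional diffusion with continuous paths satisfies ${\rm Det}\,\Pi_\tau(z_i,z_j')\ge0$ for $z_1<z_2$ and $z_1'<z_2'$. Letting $z_1\to1$, we see that $r(z')=\Pi_\tau(z,z')/\Pi_\tau(1,z')$ is nondecreasing. Hence $[r(z')-r(z_*)]V_0(z')\le0$ for all $z'$, and Eq. (24) gives

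$$V(z,\tau)\le r(z_*)\,V(1,\tau). \tag{25}$$

Suppose that $dg/d\tau\le0$ at some $\tau_1>0$. Then $V(z,\tau_1)\le0$ for all $z\ge1$. It does not vanish identically, since $\Psi$ is positive at $z=1$ and tends to zero at infinity. Restarting Eq. (24) from $\tau_1$ shows that $dg/d\tau<0$ at all greater lengths. Since $g$ rises initially and tends to zero for $\tau\to\infty$, it has exactly one stationary point, a maximum.

For an arbitrary interface, then, the resistance has a unique minimum at nonzero length if

$$\Big(\sum_n\alpha_n\Big)^2+2\sum_n\alpha_n^2<\sum_n\alpha_n, \tag{26}$$

and it is strictly increasing otherwise. For equal $\alpha_n$ the condition reads $(N+2)\alpha<1$, which is Eq. (2). For $N\gg1$ it says that the bare barrier has a conductance below $4e^2/h$. The minimum is thus missed if one takes $N\to\infty$ at fixed $\Gamma$.

Deep in the localized regime $\langle G_{\rm NS}\rangle$ is dominated by rare samples, but the initial rise also shows up in the typical conductance. At $L=0$, Eqs. (9) and (10) give

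$$\partial_\tau\langle\ln G_{\rm NS}\rangle=2-2(N+2)\alpha-4(1-\alpha)/N,$$

which is positive for a sufficiently high barrier if $N\ge3$.

The position and depth of the minimum can be found explicitly for $\Gamma\to0$ at fixed $N$. The substitution $u=\theta+x$ turns Eq. (19) into

$$zK=\frac{e^{-(\theta-\tau)^2/4\tau}}{\sqrt{4\pi\tau}}\,I,\qquad I=\frac{1+e^{-2\theta}}{2\tau}\int_0^\infty\frac{(\theta+x)\,e^{-\theta x/2\tau-x^2/4\tau}\,dx}{\sqrt{(e^x-1)(1-e^{-2\theta-x})}}. \tag{27}$$

One has $I\le{\rm const}\times(1+\theta)/\tau$, so that $\sqrt\tau\,zK$ is uniformly bounded for $\tau\ge1$. If $\tau\to\infty$ with $\theta/\tau\to1$, then

$$I\to\tfrac12\int_0^\infty e^{-x/2}(e^x-1)^{-1/2}dx=1 .$$

Now set $\Lambda=\ln(1/\Gamma)$ and $z=t/\sqrt\alpha$. At fixed $t$ we have $\theta=\Lambda+O(1)$, while $\Psi_0\,dz/z=N\sqrt\alpha\,(1-\alpha+t^2)^{-1-N/2}dt$. Dominated convergence in Eq. (20) gives, uniformly for bounded $(\tau-\Lambda)/\sqrt\Lambda$,

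$$\langle G_{\rm NS}\rangle\simeq\frac{e^2}{h}\,\frac{c_N\Gamma}{\sqrt{\pi\Lambda}}\,e^{-(\tau-\Lambda)^2/4\Lambda},\qquad c_N=N\int_0^{\pi/2}\cos^N\!\varphi\,d\varphi. \tag{28}$$

Because $g$ has only one maximum, it must be this one. Hence

$$L_{\min}\simeq Nl\ln(1/\Gamma),\qquad R_{\min}\simeq\frac{h}{e^2}\,\frac{\sqrt{\pi\ln(1/\Gamma)}}{c_N\Gamma}. \tag{29}$$

The bare barrier has $R_{\rm NS}\simeq h/Ne^2\Gamma^2$. The change from a quadratic to a nearly linear dependence on $1/\Gamma$, which is the signature of reflectionless tunneling, therefore occurs in a magnetic field too. It is postponed to lengths beyond $Nl$.

The threshold (2) may be compared with its zero-field counterpart, estimated in Ref. [1] as $\Gamma\lesssim0.5$. With $v=\sqrt\alpha$ and $c=\sin\phi$, the metallic solution of that paper is $R_{\rm NS}=(h/2Ne^2)(s+1/Q)$, where

$$s=\frac{\phi\,(1+vc)}{2v\cos\phi},\qquad\frac1Q=\frac{(1+vc)^2}{2v(v+c)},\qquad0\le\phi<\pi/2 .$$

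The slope $dR_{\rm NS}/ds$ has the sign of

$$1+\frac{\phi\,(v+c)}{(1+vc)\cos\phi}-\frac{(1-c^2)(1-2v^2-vc)}{(v+c)^2}. \tag{30}$$

This expression starts at $3-1/\alpha$. Its second term increases without bound. The last fraction decreases while it is positive, and it does not become positive again. There is thus a single minimum if $\alpha<\frac13$, that is $\Gamma<\sqrt3-1$, and none otherwise. This equals the threshold (2) at $N=1$. In a wire with many modes the field lowers the threshold from $\sqrt3-1$ to about $2/\sqrt N$, but not to zero.

It remains to consider $\sigma=-1$. In class D the $A_n$ different from $0$ and $1$ are twofold degenerate. The number of unit eigenvalues is odd for a topological superconductor and even for a trivial one [19]. Hence $Z$ is a polynomial in $z$ of degree at most $N$, with nonnegative coefficients. It is odd in the topological phase and even in the trivial phase. Eq. (18) then holds for all $z$ and is solved by an expansion in Legendre polynomials:

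$$\langle G_{\rm NS}\rangle=\frac{2e^2}{h}\sum_{j=0}^{N-1}\gamma_j\,e^{-j(j+1)L/Nl},\qquad\gamma_j=(j+\tfrac12)\int_{-1}^1dz\,P_j(z)\frac{dZ_0}{dz}. \tag{31}$$

By Rodrigues' formula, $\int_{-1}^1z^nP_j\,dz\ge0$ for all $n$ and $j$, so every $\gamma_j\ge0$. The conductance is a completely monotone function of $L$, and *no* interface produces a resistance minimum.

In the trivial phase only odd $j$ contribute, and the conductance decays as $e^{-2L/Nl}$. In the topological phase only even $j$ contribute, with $\gamma_0=1$. The quantized Majorana conductance $2e^2/h$ [20] is then approached as $e^{-6L/Nl}$. For an ideal interface, $Z_0=z^N$, the initial slope is $dg/d\tau=-2N(N-1)$, in agreement with the weak-reflection result of Ref. [7]. If $N\to\infty$ at fixed parity, the allowed $\gamma_j$ of the ideal interface tend to their upper bound $2j+1$, so that

$$g_{\rm top}=\sum_{j\ {\rm even}}(2j+1)e^{-j(j+1)\tau},\qquad g_{\rm triv}=\sum_{j\ {\rm odd}}(2j+1)e^{-j(j+1)\tau}. \tag{32}$$

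To conclude, the Andreev reflection eigenvalues of a microbridge in a magnetic field obey a scaling equation of their own. Its mean conductance follows from the linear equation (16), a viscous extension of the Euler equation of Ref. [1] that is exact at every $N$ and $L$. With spin degeneracy the solution is Eq. (20), and the resistance has a unique minimum precisely under condition (26). Without spin-rotation symmetry the viscosity changes sign, the solution is Eq. (31), and the minimum is absent.

**References**

[1] C. W. J. Beenakker, B. Rejaei, and J. A. Melsen, Phys. Rev. Lett. **72**, 2470 (1994).

[2] B. J. van Wees, P. de Vries, P. Magnée, and T. M. Klapwijk, Phys. Rev. Lett. **69**, 510 (1992).

[3] A. F. Volkov, A. V. Zaitsev, and T. M. Klapwijk, Physica C **210**, 21 (1993); Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994); **73**, 1420 (1994).

[4] I. K. Marmorkos, C. W. J. Beenakker, and R. A. Jalabert, Phys. Rev. B **48**, 2811 (1993).

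[5] P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. B **52**, R3868 (1995); **52**, 16772 (1995); J. Math. Phys. **37**, 4904 (1996).

[6] C. W. J. Beenakker, J. P. Dahlhaus, M. Wimmer, and A. R. Akhmerov, Phys. Rev. B **83**, 085413 (2011).

[7] D. I. Pikulin, J. P. Dahlhaus, M. Wimmer, H. Schomerus, and C. W. J. Beenakker, New J. Phys. **14**, 125011 (2012); arXiv:1206.6687. The weak-reflection result is their Eq. (12), with reflection probability $N\tau$.

[8] M. A. Skvortsov, P. M. Ostrovsky, D. A. Ivanov, and Ya. V. Fominov, arXiv:1211.0202.

[9] G. E. Blonder, M. Tinkham, and T. M. Klapwijk, Phys. Rev. B **25**, 4515 (1982); Y. Takane and H. Ebisawa, J. Phys. Soc. Jpn. **61**, 1685 (1992); C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992).

[10] A. Altland and M. R. Zirnbauer, Phys. Rev. B **55**, 1142 (1997).

[11] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988); P. A. Mello and A. D. Stone, Phys. Rev. B **44**, 3559 (1991).

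[12] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993).

[13] B. Rejaei, Phys. Rev. B **53**, R13235 (1996); P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996).

[14] H. Neuberger, Phys. Lett. B **666**, 106 (2008); J.-P. Blaizot and M. A. Nowak, Phys. Rev. E **82**, 051115 (2010).

[15] J. Dodziuk, Indiana Univ. Math. J. **32**, 703 (1983). Bounded solutions of the heat equation are unique on any complete manifold with Ricci curvature bounded below.

[16] M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. **4**, 391 (1959); H. P. McKean, J. Diff. Geom. **4**, 359 (1970).

[17] D. S. Antonenko, E. Khalaf, P. M. Ostrovsky, and M. A. Skvortsov, arXiv:2112.06890. Scaling equations for heat conduction in superconducting wires were introduced by P. W. Brouwer, A. Furusaki, I. A. Gruzberg, and C. Mudry, Phys. Rev. Lett. **85**, 1064 (2000).

[18] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

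[19] B. Béri, Phys. Rev. B **79**, 245315 (2009); M. Wimmer, A. R. Akhmerov, J. P. Dahlhaus, and C. W. J. Beenakker, arXiv:1101.5795, Sec. II and App. B.

[20] K. T. Law, P. A. Lee, and T. K. Ng, Phys. Rev. Lett. **103**, 237001 (2009).
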